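\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\gr}{\nabla_{\mathbb H}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title[Gagliardo--Nirenberg inequalities by slicing the kernel]
{Gagliardo--Nirenberg inequalities for Rumin forms by slicing the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldi, Franchi and Pansu showed that a compactly supported Rumin form on a
Heisenberg group is controlled, in the critical Lebesgue norm, by the $L^1$-norms
(Hardy norms in two exceptional degrees) of its differential and codifferential.
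We give a short proof of their full theorem. The convolution of a closed form with
a homogeneous kernel is estimated directly, by an integration by parts on a
half-space and the maximal theorem on the real line. The duality estimates of
Chanillo \& Van Schaftingen, Calder\'on--Zygmund theory, the
Hardy--Littlewood--Sobolev inequality and the representation theory of the
symplectic group are no longer needed.
\end{abstract}

\maketitle

\section{Introduction}

Gagliardo and Nirenberg proved that every test function $u$ on $\R^n$ satisfies
\begin{equation}\label{GN}
\|u\|_{L^{n/(n-1)}}\le C\|\nabla u\|_{L^1}.
\end{equation}
There are analogues of \eqref{GN} for differential forms, both in Euclidean spaces
and in Heisenberg groups. The purpose of this note is to simplify the proof of the
Heisenberg version, which is due to Baldi, Franchi \& Pansu \cite{BFP}.

\subsection{The Euclidean theory}

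A function is recovered from its gradient by convolution with a kernel of size
$|x|^{1-n}$. This does not prove \eqref{GN}, because such a convolution maps $L^1$
only into weak $L^{n/(n-1)}$. Bourgain \& Brezis \cite{BB04,BB07} discovered that
the strong estimate holds on divergence-free vector fields. It is usually obtained
from the duality inequality
\begin{equation}\label{BB}
\Big|\int_{\R^n}G\cdot\Phi\Big|\le C\|G\|_{L^1}\|\nabla\Phi\|_{L^n}
\qquad\text{if }\operatorname{div}G=0,
\end{equation}
combined with Calder\'on--Zygmund theory. Van Schaftingen proved \eqref{BB} by
slicing $\R^n$ into hyperplanes \cite{VS04}. He later extended it to constraints
of higher order \cite{VS08}, and identified the algebraic condition that the
constraint must satisfy, which he called \emph{cocancellation} \cite{VS13}.
For compactly supported $h$-forms, Lanzani \& Stein \cite{LS} obtained
\[
\|u\|_{L^{n/(n-1)}}\le C\big(\|du\|_{L^1}+\|\delta u\|_{L^1}\big),
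\]
where $\delta u$ is measured in the Hardy space if $h=1$, and so is $du$ if
$h=n-1$.

\subsection{The Heisenberg setting}

Let $\Hn$ be the Heisenberg group of dimension $2n+1$ and homogeneous dimension
$Q=2n+2$ (see Section \ref{notations}). The role of the de Rham complex is played
by Rumin's complex $(E_0^*,d_c)$. Here $E_0^h$, $0\le h\le 2n+1$, is a space of
left-invariant $h$-forms, and $\Gamma(E_0^h)$ denotes the smooth sections of the
bundle that it spans. We shall use only the following formal properties.

\begin{theorem}[Rumin \cite{R94,R00}]\label{rumin}
The operators $d_c:\Gamma(E_0^h)\to\Gamma(E_0^{h+1})$ satisfy:
\begin{itemize}
\item[i)] $d_c^2=0$;
\item[ii)] $d_c$-closed forms of positive degree are locally $d_c$-exact;
\item[iii)] in left-invariant bases, $d_c$ is a matrix of homogeneous
polynomials, with constant coefficients, in the horizontal derivatives; their
degree is $1$ if $h\ne n$ and $2$ if $h=n$;
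\item[iv)] the Hodge operator $\star$ maps $E_0^h$ isometrically onto
$E_0^{2n+1-h}$, and the formal $L^2$-adjoint of $d_c$ is
$\delta_c=\pm\star d_c\,\star$.
\end{itemize}
\end{theorem}

\begin{definition}
We write $\D(\Hn,E_0^h)$ for the compactly supported forms in $\Gamma(E_0^h)$.
A form is identified with the vector of its components in an orthonormal basis of
$E_0^h$. Then $\|\cdot\|_p$ is the norm of $L^p(\Hn)$, and $\|\cdot\|_{\Ha}$ is
the norm of the Hardy space of Folland \& Stein \cite{FS}.
\end{definition}

The result to be proved is \cite[Theorem 1.3]{BFP}. It is stated there for $n>2$;
the groups $\mathbb H^1$ and $\mathbb H^2$ had been treated in \cite{BF}.

\begin{theorem}\label{main}
Let $n\ge2$. There is $C>0$ such that, if $u\in\D(\Hn,E_0^h)$, $f=d_cu$ and
$g=\delta_cu$, then:
\begin{itemize}
\item[i)] in degrees $0$ and $2n+1$,
\begin{align*}
\|u\|_{Q/(Q-1)}&\le C\|f\|_1 &&\text{if $h=0$},\\
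\|u\|_{Q/(Q-1)}&\le C\|g\|_1 &&\text{if $h=2n+1$};
\end{align*}
\item[ii)] in degrees $1$ and $2n$,
\begin{align*}
\|u\|_{Q/(Q-1)}&\le C\big(\|f\|_1+\|g\|_{\Ha}\big) &&\text{if $h=1$},\\
\|u\|_{Q/(Q-1)}&\le C\big(\|f\|_{\Ha}+\|g\|_1\big) &&\text{if $h=2n$};
\end{align*}
\item[iii)] if $1<h<2n$ and $h\ne n,n+1$,
\[
\|u\|_{Q/(Q-1)}\le C\big(\|f\|_1+\|g\|_1\big);
\]
\item[iv)] in degrees $n$ and $n+1$,
\begin{align*}
\|u\|_{Q/(Q-2)}&\le C\big(\|f\|_1+\|d_cg\|_1\big) &&\text{if $h=n$},\\
\|u\|_{Q/(Q-2)}&\le C\big(\|\delta_cf\|_1+\|g\|_1\big) &&\text{if $h=n+1$},\\
\|u\|_{Q/(Q-1)}&\le C\|g\|_1 &&\text{if $h=n$ and $f=0$},\\
\|u\|_{Q/(Q-1)}&\le C\|f\|_1 &&\text{if $h=n+1$ and $g=0$}.
\end{align*}
\end{itemize}
\end{theorem}

The proof in \cite{BFP} rests on two analogues of \eqref{BB}, for constraints of
first and of higher order, due to Chanillo \& Van Schaftingen \cite{CVS}. The
general theorem of Van Schaftingen \& Yung \cite{VSY} on stratified groups rests
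on \cite{CVS} as well. The hard part of \cite{CVS} is to approximate an arbitrary
Sobolev function on a hyperplane by a function on the whole group with controlled
horizontal derivatives. In \cite{BFP}, the duality estimates are brought to bear
on closed forms through the irreducibility of certain representations of
$Sp_{2n}(\R)$. Calder\'on--Zygmund theory and the Hardy--Littlewood--Sobolev
inequality then lead to Theorem \ref{main}.

Our point is that it is easier to slice the convolution kernel than a test
function. Seen from a given hyperplane, the pole of the kernel lies on one side.
On the other side the kernel is already smooth, with the right decay, so there is
nothing to approximate or to extend. This gives the strong estimate at once, for
kernels of every order (Theorem \ref{analytic}). As for the algebra, it follows
in a few lines from Theorem \ref{rumin} (Lemma \ref{symbol}).

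Several ideas are borrowed. Slicing, integration by parts on a half-space, the
balance between the mass of a slice and the total mass, and the use of a
one-dimensional maximal function all come from \cite{VS04,VS08,CVS}. Constraints
were played directly against a kernel by Bousquet \& Mironescu \cite{BM}, in
weighted inequalities with subcritical exponent. The passage from a cocancelling
system to scalar constraints is that of \cite{VS13,BFP,VSY}, and closed Rumin
forms were paired with primitives of left-invariant forms by Pansu \& Tripaldi
\cite{PT}. Like \cite{BFP}, we use the fundamental solution of Rumin's Laplacian
\cite{R94,BFT}, which by itself gives only weak-type estimates. Apart from this
and Theorem \ref{rumin}, we quote only the maximal theorem on $\R$ and, for
statement ii), the atomic decomposition of $\Ha$.

Section \ref{notations} sets up the notation. Section \ref{basic} contains two
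computations on hyperplanes, from which the convolution estimate is derived in
Section \ref{af}. It is transferred to closed forms in Section \ref{algebra}, and
Theorem \ref{main} is proved in Section \ref{proof}. Two by-products are recorded
in Section \ref{final}.

\section{Notations and definitions}\label{notations}

Points of $\Hn$ are written $p=(z,t)$, with $z=(x,y)\in\R^{2n}$ and $t\in\R$.
The product is
\[
(z,t)(z',t')=\Big(z+z',\;t+t'+\frac12\sum_{j=1}^n(x_jy_j'-y_jx_j')\Big),
\]
the identity is $e=0$, and Lebesgue measure is a Haar measure. The
\emph{horizontal derivatives} are the left-invariant vector fields
\[
W_j=\partial_{x_j}-\tfrac12y_j\partial_t,\qquad
W_{n+j}=\partial_{y_j}+\tfrac12x_j\partial_t,\qquad 1\le j\le n.
\]
Their commutators are constant multiples of $T=\partial_t$. We put
$\gr\phi=(W_j\phi)_j$ and $\gr^2\phi=(W_iW_j\phi)_{i,j}$. For
$I=(i_1,\dots,i_m)\in\{1,\dots,2n\}^m$ and $\xi\in\R^{2n}$, we put
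\[
W_I=W_{i_1}\cdots W_{i_m},\qquad \xi_I=\xi_{i_1}\cdots\xi_{i_m}.
\]
Homogeneity refers to the dilations $(z,t)\mapsto(\lambda z,\lambda^2t)$. The
gauge $\rho(z,t)=(|z|^4+16t^2)^{1/4}$ is homogeneous of degree $1$, and
$\rho(p^{-1})=\rho(p)$. Constants $C$ may depend on $n$ and on the kernels
involved.

\begin{definition}
Let $0<a<Q$. A \emph{kernel of type $a$} is a smooth function $K$ on
$\Hn\setminus\{e\}$ that is homogeneous of degree $a-Q$. It is locally
integrable, and for $v\in\D(\Hn)$ we set
\[
v*K(p)=\int_{\Hn}v(w)K(w^{-1}p)\,dw .
\]
\end{definition}

The function $\check K(p)=K(p^{-1})$ is also a kernel of type $a$. Fix $p$ and
let $\phi(w)=K(w^{-1}p)=\check K(p^{-1}w)$. By left invariance and homogeneity,
\begin{equation}\label{size}
|\gr^j\phi(w)|\le C\rho(w^{-1}p)^{a-Q-j},\qquad j=0,1,2,\quad w\ne p.
\end{equation}
If $a>1$, we may integrate by parts in $w$, since cutting off $\phi$ where
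$\rho(w^{-1}p)\lesssim\varepsilon$ produces an error $O(\varepsilon^{a-1})$.
Thus
\begin{equation}\label{parts}
(W_jv)*K=v*K',
\end{equation}
where $K'(p)=-(W_j\check K)(p^{-1})$ is a kernel of type $a-1$.

\section{Basic facts on vertical hyperplanes in Heisenberg groups}\label{basic}

In this section and the next we fix a unit vector $\xi\in\R^{2n}$, and we put
$\ell(z,t)=\xi\cdot z$. Then
\begin{equation}\label{ell}
W_j\ell=\xi_j,\qquad |\ell(p)-\ell(w)|=|\ell(w^{-1}p)|\le\rho(w^{-1}p).
\end{equation}
Let $\Pi_r$ be the hyperplane $\{\ell=r\}$, with its Euclidean measure $\nu$.
Lebesgue measure on $\Hn$ is $d\nu\,dr$.

\begin{lemma}\label{slice}
If $b>Q-1$, there is $c_b<\infty$ such that, for $\ell(w)\ne s$,
\[
\int_{\Pi_s}\rho(w^{-1}p)^{-b}\,d\nu(p)=c_b\,|s-\ell(w)|^{Q-1-b}.
\]
\end{lemma}

\begin{proof}
On each hyperplane use the coordinates $(z',t)$, where $z'$ is the projection of
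$z$ on $\xi^\perp$. The map $p\mapsto w^{-1}p$ sends $\Pi_s$ onto $\Pi_\tau$,
with $\tau=s-\ell(w)$. It translates $z'$ and adds to $t$ a function of $z'$, so
it preserves $\nu$. The integral is therefore
\[
\int_{\R^{2n-1}}\int_\R\big((\tau^2+|z'|^2)^2+16t^2\big)^{-b/4}\,dt\,dz'
=C\int_{\R^{2n-1}}(\tau^2+|z'|^2)^{1-b/2}\,dz',
\]
which is a finite multiple of $|\tau|^{2n+1-b}$ because $b>2n+1=Q-1$.
\end{proof}

Now let $m\in\{1,2\}$, and let $G=(G_I)$, $I\in\{1,\dots,2n\}^m$, be a family of
functions in $\D(\Hn)$. We assume the constraint, and define the function $F$,
given by
\begin{equation}\label{constraint}
\sum_IW_IG_I=0,\qquad F:=\sum_I\xi_IG_I .
\end{equation}
Note that $|F|\le|G|$.

\begin{lemma}\label{stokes}
Let $S$ be one of the two closed half-spaces bounded by $\Pi_r$, and let $\phi$
be smooth in a neighborhood of $S$. If \eqref{constraint} holds, then
\[
\Big|\int_{\Pi_r}F\phi\,d\nu\Big|\le
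2\int_S|G|\,\big(|\gr\phi|+|\ell-r|\,|\gr^2\phi|\big).
\]
\end{lemma}

\begin{proof}
Replacing $(\xi,r)$ by $(-\xi,-r)$ if necessary, we may take $S=\{\ell\ge r\}$.
The field $W_j$ has zero Euclidean divergence, and its component along the inner
unit normal of $S$ is $\xi_j$. Hence, for $v\in\D(\Hn)$ and $\psi$ smooth near
$S$,
\[
\int_S\psi\,W_jv=-\int_Sv\,W_j\psi-\xi_j\int_{\Pi_r}v\psi\,d\nu .
\]
If $m=1$, this gives
\[
0=\sum_j\int_S\phi\,W_jG_j=-\sum_j\int_SG_j\,W_j\phi-\int_{\Pi_r}F\phi\,d\nu .
\]
If $m=2$, take $\psi=(\ell-r)\phi$. On $\Pi_r$ we have $\psi=0$ and
$W_i\psi=\xi_i\phi$, so that
\begin{align*}
0=\sum_{i,j}\int_S\psi\,W_iW_jG_{ij}
&=-\sum_{i,j}\int_S(W_i\psi)\,W_jG_{ij}\\
&=\sum_{i,j}\int_SG_{ij}\,W_jW_i\psi+\int_{\Pi_r}F\phi\,d\nu .
\end{align*}
Finally, $W_jW_i\psi=\xi_iW_j\phi+\xi_jW_i\phi+(\ell-r)W_jW_i\phi$.
\end{proof}

\section{Analytic facts}\label{af}

Let $M$ be the centered Hardy--Littlewood maximal operator on $\R$. It is bounded
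on $L^p(\R)$ for $p>1$. Moreover, if $\kappa\ge0$ is even and nonincreasing on
$(0,\infty)$, and $\psi\ge0$, then
\begin{equation}\label{max}
\int_\R\kappa(s-r)\psi(s)\,ds\le\|\kappa\|_{L^1(\R)}\,M\psi(r)
\end{equation}
(see \cite[Chapter I, \S1 and Chapter III, \S2.2]{St}). The following estimate is
the heart of the proof.

\begin{theorem}\label{analytic}
Let $K$ be a kernel of type $a\in(0,Q)$, and let $q=Q/(Q-a)$. If $G$ and $F$ are
as in \eqref{constraint}, then
\[
\|F*K\|_q\le C\|G\|_1 .
\]
\end{theorem}

\begin{proof}
Assume that $\|G\|_1=1$, and let $\mu(r)=\int_{\Pi_r}|G|\,d\nu$, so that
$\int_\R\mu=1$. By Fubini's theorem,
\[
F*K(p)=\int_\R v_r(p)\,dr,\qquad
v_r(p):=\int_{\Pi_r}F(w)K(w^{-1}p)\,d\nu(w).
\]
Since $(Q-a)q=Q$, Lemma \ref{slice} with $b=Q+jq$ gives
\begin{equation}\label{norms}
\big\|\rho(w^{-1}\,\cdot\,)^{a-Q-j}\big\|_{L^q(\Pi_s)}
=C\,|s-\ell(w)|^{-j-1/q},\qquad j=0,1.
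\end{equation}
Fix $s\ne r$. We estimate $v_r$ on $\Pi_s$ in two ways.

First, by \eqref{size} and \eqref{norms} with $j=0$ and Minkowski's integral
inequality,
\begin{equation}\label{near}
\|v_r\|_{L^q(\Pi_s)}\le C\mu(r)\,|s-r|^{-1/q}.
\end{equation}

Second, let $S$ be the closed half-space bounded by $\Pi_r$ that does not meet
$\Pi_s$. For $p\in\Pi_s$, the function $\phi(w)=K(w^{-1}p)$ is smooth near $S$.
If $w\in S$, then $r$ lies between $s$ and $\ell(w)$, so by \eqref{ell}
\[
\max\big\{|\ell(w)-r|,\,|s-r|\big\}\le|s-\ell(w)|\le\rho(w^{-1}p).
\]
Hence Lemma \ref{stokes} and \eqref{size} give
\[
|v_r(p)|\le C\int_S|G(w)|\,\rho(w^{-1}p)^{a-Q-1}\,dw .
\]
By Minkowski's inequality and \eqref{norms} with $j=1$,
\begin{equation}\label{far}
\|v_r\|_{L^q(\Pi_s)}\le C\int_S|G(w)|\,|s-\ell(w)|^{-1-1/q}\,dw
\le C\,|s-r|^{-1-1/q}.
\end{equation}

It remains to integrate in $r$. Put $N(s)=\|F*K\|_{L^q(\Pi_s)}$, so that
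$\|F*K\|_q=\|N\|_{L^q(\R)}$. By \eqref{near} and \eqref{far},
\[
N(s)\le C\int_\R\kappa_r(s-r)\,dr,\qquad
\kappa_r(\tau):=|\tau|^{-1/q}\min\{\mu(r),|\tau|^{-1}\}.
\]
The function $\kappa_r$ is even and nonincreasing on $(0,\infty)$. Splitting its
integral at $|\tau|=1/\mu(r)$, we find
\[
\|\kappa_r\|_{L^1(\R)}=2(q+q')\,\mu(r)^{1/q},\qquad q'=Q/a,
\]
and this is also true when $\mu(r)=0$. Thus, for $0\le\psi\in L^{q'}(\R)$,
Tonelli's theorem, \eqref{max} and H\"older's inequality give
\[
\int_\R N\psi\le C\int_\R\mu(r)^{1/q}M\psi(r)\,dr
\le C\|M\psi\|_{L^{q'}(\R)}\le C\|\psi\|_{L^{q'}(\R)}.
\]
Therefore $\|N\|_{L^q(\R)}\le C$.
\end{proof}

\section{Main algebraic step}\label{algebra}

We now transfer Theorem \ref{analytic} to forms.

\begin{theorem}\label{closed}
Let $K$ be a kernel of type $a\in(0,Q)$, and let $\omega\in\D(\Hn,E_0^h)$.
Suppose that either $h\le2n$ and $d_c\omega=0$, or $h\ge1$ and
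$\delta_c\omega=0$. Then every component $\omega_J$ of $\omega$ satisfies
\[
\|\omega_J*K\|_{Q/(Q-a)}\le C\|\omega\|_1 .
\]
\end{theorem}

By Theorem \ref{rumin}, iii), in each degree $h\le2n$ we can write
$d_c=\sum_IA_I^hW_I$. Here the $A_I^h:E_0^h\to E_0^{h+1}$ are linear maps, and
$I$ has length $1$ if $h\ne n$ and length $2$ if $h=n$. Define the symbol
\[
\sigma_h(\xi)=\sum_I\xi_IA_I^h,\qquad\xi\in\R^{2n}.
\]

\begin{lemma}\label{symbol}
Let $h\le2n$ and $\alpha\in E_0^h$. If $\sigma_h(\xi)\alpha=0$ for all $\xi$,
then $\alpha=0$.
\end{lemma}

\begin{proof}
It suffices to show that
\begin{equation}\label{all}
d_c(\phi\alpha)=0\qquad\text{for every smooth function $\phi$.}
\end{equation}
Indeed, the form $\star\alpha$ has positive degree, and it is closed because its
components are constant. By Theorem \ref{rumin}, ii) and iv), we have
$\alpha=\delta_c\gamma$ near $e$ for some smooth form $\gamma$. Take a test
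function $\phi$ of integral $1$ supported in this neighborhood. Then \eqref{all}
gives
\[
|\alpha|^2=\int\scal{\phi\alpha}{\delta_c\gamma}
=\int\scal{d_c(\phi\alpha)}{\gamma}=0 .
\]

If $h\ne n$, the hypothesis says that $A_j^h\alpha=0$ for all $j$, and
\eqref{all} follows.

If $h=n$, it says that $A_{ij}^n\alpha=-A_{ji}^n\alpha$. Consequently
\[
d_c(\phi\alpha)=\frac12\sum_{i,j}\big([W_i,W_j]\phi\big)A_{ij}^n\alpha
=(T\phi)\,\beta
\]
for some $\beta\in E_0^{n+1}$ that does not depend on $\phi$. Choosing
$\phi=z_jt$, we get
\[
0=d_c^2(z_jt\,\alpha)=d_c(z_j\beta)=A_j^{n+1}\beta,\qquad j=1,\dots,2n.
\]
Since $n+1\le2n$, the case already proved shows that $\beta=0$. So \eqref{all}
holds again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
The second case reduces to the first by applying $\star$. So let $h\le2n$ and
$d_c\omega=0$. By Lemma \ref{symbol}, no nonzero element of $E_0^h$ is orthogonal
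to all the vectors $\sigma_h(\xi)^t\beta$, with $|\xi|=1$ and
$\beta\in E_0^{h+1}$. These vectors therefore span $E_0^h$. Hence $\omega_J$ is a
fixed finite linear combination of functions of the form
\[
F=\scal{\omega}{\sigma_h(\xi)^t\beta}=\sum_I\xi_IG_I,\qquad
G_I:=\scal{A_I^h\omega}{\beta}.
\]
We have $\sum_IW_IG_I=\scal{d_c\omega}{\beta}=0$ and $|G|\le C|\omega|$, so
Theorem \ref{analytic} applies to each of them.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The symbol $\K_a$ will stand for any operator on test forms of the form
$(\K_av)_i=\sum_jv_j*K_{ij}$, where the $K_{ij}$ are kernels of type $a$. It may
change from one occurrence to the next. If $P$ is a matrix of homogeneous
polynomials of degree $k<a$ in the horizontal derivatives, then $k$ applications
of \eqref{parts} give
\begin{equation}\label{rule}
\K_aP=\K_{a-k}.
\end{equation}

Rumin's Laplacian on $\Gamma(E_0^h)$ is
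\[
\Delta_h=\begin{cases}
\delta_cd_c+d_c\delta_c&\text{if $h\ne n,n+1$},\\
\delta_cd_c+(d_c\delta_c)^2&\text{if $h=n$},\\
(\delta_cd_c)^2+d_c\delta_c&\text{if $h=n+1$}.
\end{cases}
\]
Its order is $a=2$ in the first case and $a=4$ in the other two. It is
hypoelliptic \cite[Section 3]{R94}, and $a<Q$ when $n\ge2$. It therefore has a
homogeneous fundamental solution \cite[Theorems 3.1 and 4.1]{BFT}:

\begin{theorem}[\cite{R94,BFT}]\label{fundamental}
If $n\ge2$ and $\Delta_h$ has order $a$, there is an operator $\K_a$ such that
$u=\K_a\Delta_hu$ for all $u\in\D(\Hn,E_0^h)$.
\end{theorem}

The Hardy norms enter through a classical inequality \cite[Theorem 6.10]{FS}. We
recall its short proof.

\begin{lemma}\label{hardy}
If $K$ is a kernel of type $1$, then $\|v*K\|_{Q/(Q-1)}\le C\|v\|_{\Ha}$.
\end{lemma}

\begin{proof}
By \cite[Chapter 3]{FS}, $v=\sum_k\lambda_kb_k$ with
$\sum_k|\lambda_k|\le C\|v\|_{\Ha}$, where each atom $b_k$ has mean zero, is
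supported in a gauge ball $B_k$, and is bounded by $|B_k|^{-1}$. The series
converges in $L^1$ and $K\in L^1+L^\infty$, so it suffices to bound
$\|b*K\|_{Q/(Q-1)}$ uniformly over atoms $b$. By translation and dilation, we may
assume that the ball is $\{\rho\le1\}$. Then $b*K$ is uniformly bounded. For
large $\rho(p)$, the mean value inequality gives
\[
b*K(p)=\int b(w)\big(K(w^{-1}p)-K(p)\big)\,dw=O\big(\rho(p)^{-Q}\big).
\]
Thus $|b*K|\le C(1+\rho)^{-Q}$, and this function is in $L^{Q/(Q-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The forms $f$ and $d_cg$ are closed, and the forms $g$ and $\delta_cf$ are
coclosed.

\medskip
\noindent\textbf{Case $h\ne n,n+1$.} By Theorem \ref{fundamental} and
\eqref{rule},
\begin{equation}\label{rep1}
u=\K_2(\delta_cf+d_cg)=\K_1f+\K_1g .
\end{equation}
Theorem \ref{closed} gives $\|\K_1f\|_{Q/(Q-1)}\le C\|f\|_1$ if $h\le2n-1$, and
$\|\K_1g\|_{Q/(Q-1)}\le C\|g\|_1$ if $h\ge2$. This proves iii). It also proves
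i), because $g=0$ when $h=0$ and $f=0$ when $h=2n+1$. In ii), the one remaining
term ($\K_1g$ if $h=1$, $\K_1f$ if $h=2n$) is bounded by Lemma \ref{hardy}.

\medskip
\noindent\textbf{Case $h=n$.} Now $u=\K_4\big(\delta_cf+d_c\delta_c(d_cg)\big)$.
The operators $\delta_c$ on $(n+1)$-forms and $d_c\delta_c$ on $n$-forms have
order $2$, while $d_c$ on $(n-1)$-forms has order $1$. By \eqref{rule},
\begin{equation}\label{rep2}
u=\K_2f+\K_2(d_cg)=\K_2f+\K_1g .
\end{equation}
The degrees of $f$, $d_cg$ and $g$ are $n+1\le2n$, $n$ and $n-1\ge1$, so Theorem
\ref{closed} applies to all three. The first expression in \eqref{rep2} gives the
first inequality of iv). When $f=0$, the second expression gives the third
inequality.

\medskip
\noindent\textbf{Case $h=n+1$.} In the same way,
$u=\K_4\big(\delta_cd_c(\delta_cf)+d_cg\big)$, and so
\begin{equation}\label{rep3}
u=\K_2(\delta_cf)+\K_2g=\K_1f+\K_2g .
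\end{equation}
The degrees of $\delta_cf$, $g$ and $f$ are $n+1$, $n$ and $n+2\le2n$. Theorem
\ref{closed} now gives the second and the fourth inequality of iv).
\end{proof}

\section{Final remarks}\label{final}

The last expressions in \eqref{rep2} and \eqref{rep3} split $u$ explicitly into
two terms, and Theorem \ref{closed} bounds each of them. For $n\ge2$ and
$h=n,n+1$, we thus also recover the variant given in \cite[Section 7]{BFP}:
\[
\|u\|_{L^{Q/(Q-2)}+L^{Q/(Q-1)}}\le C\big(\|d_cu\|_1+\|\delta_cu\|_1\big).
\]

The duality estimates of \cite{CVS} on $\Hn$, for test fields and constraints of
order $1$ or $2$, are now a consequence of the argument. By \eqref{rep1} with
$h=0$, there are kernels $K_j$ of type $1$ such that $\phi=\sum_j(W_j\phi)*K_j$
for all $\phi\in\D(\Hn)$. If $G$ and $F$ are as in \eqref{constraint}, Theorem
\ref{analytic} then yields
\[
\Big|\int_{\Hn}F\phi\Big|=\Big|\sum_j\int_{\Hn}(F*\check K_j)\,W_j\phi\Big|
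\le C\|G\|_1\|\gr\phi\|_Q .
\]

\end{document}
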